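\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\title{Exponentially many solutions of the planar logarithmic Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$
-\Delta u+a(x)u+(\log|\cdot|\ast u^2)u=0\qquad\text{in }\R^2,
$$
where $a$ is a bounded radial potential of arbitrary sign, for instance a constant. Ljusternik-Schnirelmann theory is known to give an unbounded sequence of critical values. We prove that for large $E$ the number of solutions with energy at most $E$, counted modulo euclidean motions and sign, is at least $\exp(E^\gamma)$ with an absolute constant $\gamma>0$. The limiting density of these solutions can be prescribed within an infinite-dimensional family of steady states of the Vlasov-Poisson system. If $a$ is a negative constant, we also show that the number of solutions with energy below $-\eta$ grows at least doubly exponentially in $1/\eta$. The proof combines a symmetry of large order with an extremal problem for the number of bound states of a radial field, and it needs no nondegeneracy assumption.
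\end{abstract}

\section{Introduction}

The subject of this paper is the number of solutions of the logarithmic Choquard equation
\begin{equation}\label{eq:main}
-\Delta u+a(x)u+(\log|\cdot|\ast u^2)u=0\qquad\text{in }\R^2,
\end{equation}
where $a\in L^\infty(\R^2)$. Its solutions are the stationary states of the planar Schr\"odinger-Newton system, which describes a wave function bound by its own gravitational field; see \cite{HMT} and the survey \cite{MVS}. Following Stubbe \cite{St}, one works in the Hilbert space
$$
X=\Bigl\{u\in H^1(\R^2):\int_{\R^2}\log(1+|x|)u^2\,dx<\infty\Bigr\}.
$$
By a solution we mean a critical point of the functional $\Phi\in C^1(X,\R)$ given by
$$
\Phi(u)=\frac12\int_{\R^2}\bigl(|\nabla u|^2+au^2\bigr)dx+\frac14V_0(u),\qquad
V_0(u)=\iint\log|x-x'|\,u^2(x)u^2(x')\,dx\,dx'.
$$
Two solutions $u,\tilde u$ are \emph{geometrically distinct} if $\tilde u\ne\pm u\circ g$ for every euclidean motion $g$.

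For a positive constant $a$, the positive solution is unique up to translation and nondegenerate \cite{CSV,St,CW,BCV}. Much less is known about the rest of the solution set. Cingolani and Weth \cite{CW} obtained solutions of arbitrarily high energy for positive periodic $a$, as well as nonradial solutions for constant $a$. Equations with more general nonlinearities were treated in \cite{DW,Zh}. Cabrera, Cingolani and Weth \cite{CCW} then removed the sign condition on $a$. Their equivariant Ljusternik-Schnirelmann theory gives an unbounded sequence of critical values for periodic potentials, for radial potentials and in several other symmetry classes. The minimax scheme behind these results attaches one critical value to each positive integer and each symmetry class. It leaves open how large the solution set is, and to our knowledge no superpolynomial lower bound in terms of the energy was known, even for $a\equiv1$.

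Our main result provides such a bound.

\begin{theorem}\label{thm:count}
There is an absolute constant $\gamma>0$ with the following property. If $a\in L^\infty(\R^2)$ is radial, then for every sufficiently large $E$ equation \eqref{eq:main} has at least
$$
\exp(E^\gamma)
$$
geometrically distinct solutions with $E/2\le\Phi(u)\le E$. They are nonradial and change sign, and their energies lie in an interval of length $E^{3/4}$.
\end{theorem}

We can also describe these solutions, and to a large extent prescribe their shape. Let $\omega:[0,\infty)\to(0,1]$ be continuous and nonincreasing. We shall see that there is exactly one radial density $\rho_\omega\ge0$ which vanishes outside the unit disc and satisfies
\begin{equation}\label{eq:vlasov}
\rho_\omega(x)=\frac{2}{\pi^2}\int_0^{\pi/2}\omega\bigl(|x|\sqrt{-\psi(x)}\,\sin\alpha\bigr)\,d\alpha\quad\text{for }|x|<1,\qquad \psi=\log|\cdot|\ast\rho_\omega .
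\end{equation}
It is the spatial density of the measure $\pi^{-2}\delta_0(|\xi|^2+\psi(x))\,\omega(|x\wedge\xi|)$, a monoenergetic steady state of the gravitational Vlasov-Poisson system. For $\omega\equiv1$ we get the uniform disc $\rho_\omega=\pi^{-1}1_{\{|x|<1\}}$. Since the Abel transform is injective, the densities $\rho_\omega$ form an infinite-dimensional family.

\begin{theorem}\label{thm:limit}
Let $a\in L^\infty(\R^2)$ be radial and let $\omega$ be as above. For every small $h>0$ there is a set $\mathcal S_h$ of at least $\exp(h^{-5\gamma})$ geometrically distinct solutions of \eqref{eq:main} such that, for every choice of $u_h\in\mathcal S_h$ and every bounded continuous function $f$,
$$
h^2\int_{\R^2}fu_h^2\,dx\to\int_{\R^2}f\rho_\omega\,dx\qquad\text{and}\qquad
h^4\Phi(u_h)\to\frac1{16}\Bigl(\int_{\R^2}\rho_\omega\,dx\Bigr)^2\qquad\text{as }h\to0 .
$$
\end{theorem}

Every solution satisfies $\Phi(u)=-V_0(u)/4$. The solutions of negative energy are therefore those in the part $\cN_+=\{u\in X:\Phi'(u)u=0,\ V_0(u)>0\}$ of the Nehari set, whose study was left open in \cite{CCW}. For constant potentials, Theorem \ref{thm:limit} and the scaling law of \cite{St} give the following.

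\begin{theorem}\label{thm:negative}
Let $a$ be a negative constant. For every small $\eta>0$, equation \eqref{eq:main} has at least $\exp(\exp(\gamma a^2/\eta))$ geometrically distinct solutions $u\in\cN_+$ with $\Phi(u)\le-\eta$.
\end{theorem}

The exponent $\gamma$ given by the proof is small, and we have not optimized it. The radial symmetry of $a$ is essential to the argument, so nonconstant periodic potentials are not covered.

Large families of solutions are usually built from distant bumps, as in \cite{CZR,Se,AMPW}. The logarithmic kernel makes the interaction of distant bumps large, and our solutions in fact concentrate in one fixed disc. They arise as follows. We put $u=v/h$, which makes \eqref{eq:main} a semiclassical problem, and we allow only angular frequencies that are odd multiples of a large integer $q$. The Fourier components of $v$ then interact almost exclusively through the field of the radial average of $v^2$. This average does not change when a single component changes sign. We construct solutions with $J\approx(hq)^{-1}$ significant components and show that each of the $2^J$ sign patterns occurs.

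Two difficulties have to be overcome. First, we need a self-consistent radial field in which $J$ different angular momenta have a bound state at the same energy, each carrying a definite amount of mass. We find it by minimizing the field energy minus a weighted count of bound states. Minimality forces the density to have a peak at every turning point, and only the corresponding component can produce this peak. Second, we do not know whether the minimizers are nondegenerate or even isolated, so the implicit function theorem cannot restore the neglected nonradial interaction. We therefore treat the field as an independent variable, but leave a small fraction of the radial self-interaction in the functional. The same peaks make this fraction strictly concave in the $J$ squared amplitudes. We can then maximize over the amplitudes and minimize over the field.

Some ingredients have precedents. The order of a symmetry serves as a large parameter in \cite{WY}. Optimizing eigenvalues over potentials leads to self-consistent systems in the theory of Lieb-Thirring inequalities, see \cite{FGL}. Superpositions of eigenfunctions of a radial field are used numerically as approximate, time-dependent models of dark matter halos \cite{LSWC,YLH}, and Vlasov-Poisson steady states are obtained as limits of mixed quantum states in \cite{CHS}. The states constructed here are exact stationary solutions of the scalar equation.

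Section \ref{sec:setting} contains the functional setting. In Section \ref{sec:extremal} we study the linear problem in a radial field and the extremal problem. The solutions are constructed in Section \ref{sec:solutions}.

\section{A dihedral functional-analytic setting for the logarithmic Choquard equation}\label{sec:setting}

\subsection{Scaling and symmetry}

We fix a radial $a\in L^\infty(\R^2)$ and a weight $\omega$ as above, and we write $|\cdot|_p$ for $L^p$-norms. For small $h>0$ we choose an integer $q$ and put
$$
\delta:=hq\in[h^{6\gamma},2h^{6\gamma}],\qquad \eps:=h^{7/6},\qquad w:=h^{1/40}.
$$
We write $A\preceq B$ if $A\le\delta^{-K}B$ for all small $h$, where $K$ is an absolute constant. The symbol $O_\delta(B)$ denotes a quantity whose modulus or norm is $\preceq B$. How small $h$ has to be may depend on $a$, $\omega$ and $\gamma$. In particular, constants and $|\log h|$ are $\preceq1$. Only finitely many exponents $K$ occur, and none depends on $\gamma$. We fix $\gamma$ so small that $\delta^{-K}\le h^{-1/1000}$ for all of them.

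We identify $\R^2$ with $\mathbb C$, write $x=e^{s+i\theta}$, and set
$$
H:=\{v\in X: v(\bar x)=-v(x),\ v(e^{i\pi/q}x)=-v(x)\}.
$$
This space carries the scalar product
$$
\langle v,z\rangle:=h^2\int\nabla v\cdot\nabla z\,dx+p(v,z),\qquad p(v,z):=\int\log_+|x|\,vz\,dx=:\langle Pv,z\rangle,
$$
with norm $\|\cdot\|$. We abbreviate $p(v)=p(v,v)$. The space $H$ is the orthogonal sum of the sectors $H_j$, $j\ge1$, consisting of the functions $v=\pi^{-1/2}\varphi(s)\sin((2j-1)q\theta)$. We call $\varphi$ the profile of $v$, and we have
$$
\|v\|^2=\int_\R\bigl(h^2\varphi'^2+(L_j^2+s_+e^{2s})\varphi^2\bigr)ds,\qquad L_j:=(2j-1)\delta .
$$
For all $v\in H$,
\begin{equation}\label{eq:hardy}
\iint v^2\,ds\,d\theta\le\delta^{-2}h^2|\nabla v|_2^2,\qquad\text{and hence}\qquad |v|_2\preceq\|v\| .
\end{equation}
Thus $\|\cdot\|$ is equivalent on $H$ to the norm of $X$. By symmetric criticality \cite{Pa}, $v/h$ solves \eqref{eq:main} whenever $v$ is a critical point on $H$ of
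$$
\Phi_h(v):=h^4\Phi(v/h)=\frac{h^2}2\int(|\nabla v|^2+av^2)\,dx+\frac14V_0(v).
$$

\subsection{The radial and the nonradial interaction}

Let $Y=L^2(-\infty,0)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_Y$. Let $\cC\subset Y$ be the closed convex cone of nonnegative nondecreasing functions, and let $\cC_1=\{y\in\cC:\|y\|_Y\le1\}$. We put
$$
M_v(s):=\int_{|x|<e^s}v^2\,dx\quad(s\le0),\qquad \tau_f(s):=\int_{|x|>e^s}f\,dx\quad(s>0).
$$
By \eqref{eq:hardy}, $M_v\in\cC$ and $\|M_v\|_Y\preceq\|v\|^2$. For $x,x'\ne0$, let $\varsigma$ be the one of $x/x'$ and $x'/x$ with $|\varsigma|\le1$, and define
$$
k(x,x'):=-\frac1q\log|1-\varsigma^q|=\sum_{l\in q\mathbb N}\frac{e^{-l|s-s'|}}{l}\cos l(\theta-\theta'),\qquad
[f]^2:=\iint k(x,x')f(x)f(x')\,dx\,dx' .
$$

\begin{lemma}\label{lem:split}
The quantity $[\,\cdot\,]$ is a Hilbert seminorm on the span of the products of two functions in $H$. For $v,z\in H$ we have
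\begin{gather}
V_0(v)=-\|M_v\|_Y^2+2|v|_2^2\,p(v)-|\tau_{v^2}|_2^2-[v^2]^2,\label{eq:split}\\
|\tau_{vz}|_2\le p(v)^{1/2}|z|_2,\qquad [vz]\preceq h^{1/2}\|v\|\|z\|,\qquad [vz]\preceq h\,\bigl||x|v\bigr|_\infty\|z\| .\label{eq:bilinear}
\end{gather}
\end{lemma}

\begin{proof}
Let $d$ be the distance of $x'$ from the $q$ points $e^{2\pi in/q}x$. For $|\varsigma|\le1$, the number $|1-\varsigma^q|$ is at least an absolute constant times the distance of $\varsigma$ from the $q$-th roots of unity. Hence
$$
q\,|k(x,x')|\le C+\log_+|x|+\log_+|x'|+2|\log h|+\log_+(h^2/d).
$$
Moreover, $\int\log_+(h^2/d)z^2(x')\,dx'\le C\sqrt q\,h^2|z|_4^2\preceq\|z\|^2$, because $|z|_4^2\le C|z|_2|\nabla z|_2$. By the Cauchy-Schwarz inequality,
$$
\iint|k(x,x')|\,|vz|(x)\,|vz|(x')\le\iint|k(x,x')|\,v^2(x)z^2(x')\preceq h\|v\|^2\|z\|^2 .
$$
This is the second bound in \eqref{eq:bilinear}. On the $(s,\theta)$-cylinder, $k$ is a convolution kernel. Its Fourier multiplier is $2\pi/(l^2+\xi^2)$ at the angular frequencies $l\in q\Z\setminus\{0\}$, and zero at all others. Thus $0\le[f]^2\le2\pi q^{-2}\int|x|^2f^2dx$, first for compactly supported $f$ and then by truncation. This gives the seminorm property and the third bound. The first bound follows from $\tau_{vz}^2\le\tau_{v^2}|z|_2^2$ and $\int_0^\infty\tau_{v^2}\,ds=p(v)$.

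The average of $\log|x-x'|$ over the rotations of $x'$ by multiples of $2\pi/q$ equals $\frac1q\log|x^q-x'^q|=\max\{s,s'\}-k(x,x')$. With $m=|v|_2^2$, Fubini's theorem gives
$$
\iint\max\{s,s'\}\,v^2(x)v^2(x')\,dx\,dx'=\int_0^\infty\bigl(m^2-(m-\tau_{v^2})^2\bigr)ds-\|M_v\|_Y^2,
$$
and \eqref{eq:split} follows.
\end{proof}

\subsection{The radial field as an independent variable}

For $y\in Y$ we put
$$
U_y(s):=\int_s^0y,\qquad W_y(s):=e^{2s}U_y(s)\quad(s\le0),\qquad W_y(s):=0\quad(s>0).
$$
We define a selfadjoint operator $K_y$ on $H$ by
$$
\langle K_yv,v\rangle=(y,M_v)=\iint W_yv^2\,ds\,d\theta .
$$
Since $|W_y(s)|\le e^{2s}|s|^{1/2}\|y\|_Y$, this operator is compact, and $\|K_y\|\le\delta^{-2}|W_y|_\infty$. It leaves each sector invariant. If $y_n\rightharpoonup y$ in $Y$, then $W_{y_n}\to W_y$ uniformly by the Arzel\`a-Ascoli theorem.

Our basic functional on $Y\times H$ is
$$
\cL(y,v):=\Phi_h(v)+\frac{\|y-(1-\eps)M_v\|_Y^2}{4(1-\eps)} .
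$$
If $y=(1-\eps)M_v$ and $\nabla_v\cL(y,v)=0$, then $v$ is a critical point of $\Phi_h$. By \eqref{eq:split},
\begin{equation}\label{eq:L}
\cL(y,v)=\frac{\|y\|_Y^2}{4(1-\eps)}+\frac12\langle(1-K_y)v,v\rangle+S(v),
\end{equation}
where
\begin{equation}\label{eq:S}
S(v):=\frac12\bigl(|v|_2^2-1\bigr)p(v)+\frac{h^2}2\int av^2\,dx-\frac\eps4\|M_v\|_Y^2-\frac14|\tau_{v^2}|_2^2-\frac14[v^2]^2 .
\end{equation}

\section{An extremal problem for radial fields}\label{sec:extremal}

\subsection{The linear eigenvalue problem}

In this subsection we fix $y\in\cC_1\setminus\{0\}$ and write $U=U_y$, $W=W_y$. All estimates are uniform in $y$ and $j$. For $s<0$ we have
\begin{equation}\label{eq:Wbasic}
|s|\,y(s)\le U(s)\le|s|^{1/2},\qquad 0<W(s)\le\tfrac13,\qquad W'=e^{2s}(2U-y)\le2W .
\end{equation}
Further, $(\log W)'=2-b$, where $b=y/U$ satisfies $b\le1/|s|$ and $db\ge b^2ds$. So $\log W$ is concave and attains its maximum at a point $s_0\in[-\frac12,0)$. If $|2-b(s)|<1$, then $b\ge1$ between $s$ and $s_0$. Therefore
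\begin{equation}\label{eq:Wslope}
|W'(s)|\ge\min\{1,|s-s_0|\}\,W(s)\qquad\text{for a.e. }s<0 .
\end{equation}
A function $v\in H_j$ satisfies $\kappa K_yv=v$ if and only if its profile solves
\begin{equation}\label{eq:ode}
h^2\varphi''+Q\varphi=0,\qquad Q:=\kappa W-s_+e^{2s}-L_j^2 .
\end{equation}
The positive eigenvalues $\nu_{j,1}(y)>\nu_{j,2}(y)>\dots$ of $K_y$ in $H_j$ are thus simple, and there are infinitely many of them. They are nonincreasing in $j$ and positively homogeneous of degree one in $y$. We let $N_j(y)$ be the number of those which are $\ge1$, and we put $\nu_{j,n}(0)=0$. Note that $N_j(y)=0$ if $L_j^2\ge\max W$.

The function $Q$ increases on $I_-=(-\infty,s_0]$ and decreases on $I_+=[s_0,\infty)$. Let $\kappa\in[\frac12,2]$. On the interval $\{W\ge\delta^2/4\}$ we have $\delta^4/16\le|s|\preceq1$, and hence $|W'|\preceq1$, by \eqref{eq:Wbasic}. Outside this interval, $Q\le-\delta^2/2$. In particular,
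\begin{equation}\label{eq:lip}
\max\{Q,-\delta^2/2\}\ \text{ has Lipschitz constant }\preceq1 .
\end{equation}

\begin{lemma}\label{lem:weyl}
We have $N_j(y)=\frac1{\pi h}\int(W-L_j^2)_+^{1/2}\,ds+O_\delta(h^{-3/4})$.
\end{lemma}

\begin{proof}
The number $N_j(y)$ is the maximal dimension of a space on which $\int(h^2\varphi'^2-Q\varphi^2)\le0$, with $\kappa=1$. Cover $\{W\ge\delta^2/4\}$ by $O_\delta(h^{-1/2})$ adjacent intervals of length $h^{1/2}$ and use Dirichlet-Neumann bracketing. On each interval, $Q_+^{1/2}$ oscillates by $O_\delta(h^{1/4})$. Both counts therefore differ from $(\pi h)^{-1}\int Q_+^{1/2}$ by $O_\delta(h^{-1/4})$. The two remaining half-lines do not contribute.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\nu=1/\kappa\in[\frac23,\frac32]$ be an eigenvalue of $K_y$ in $H_j$. Let $\phi$ be an eigenfunction with $\|\phi\|=1$ and profile $\varphi$.
\begin{itemize}
\item[(i)] If $|Q(s)|\ge\delta^2/2$, then $|\varphi(s)|\preceq1$.
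\item[(ii)] We have $\bigl||x|\phi\bigr|_\infty\preceq h^{-1/3}$.
\item[(iii)] The distance from $\nu$ to the rest of the spectrum of $K_y$ in $H_j$ is $\succeq h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I\in\{I_-,I_+\}$, and consider any solution of \eqref{eq:ode} with finite norm on $I$. The function $\cE=h^2\varphi'^2+Q\varphi^2$ satisfies $\cE'=Q'\varphi^2$. It is thus monotone and integrable on $I$, so that
\begin{equation}\label{eq:sonin}
0\le\cE\le\cE(s_0)=\int_I|Q'|\varphi^2\,ds\qquad\text{on }I .
\end{equation}

(i) We have $\int\varphi^2\le\delta^{-2}$, and $0\le Q'\le2$ on $I_-$. Hence $Q\varphi^2\le\cE(s_0)\preceq1$ on $\R$, which settles the case $Q(s)\ge\delta^2/2$. On each of the two half-lines where $Q<0$, the function $\varphi^2$ is convex and integrable, so it decreases towards infinity. If $Q(s)\le-\delta^2/2$, then the distance from $s$ to $\{Q\ge0\}$ is $\succeq1$ by \eqref{eq:lip}. Thus $\varphi(s)^2\preceq\int\varphi^2\preceq1$.

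(ii) Let $|\varphi|$ attain its maximum at $\hat s$, so that $Q(\hat s)\ge0$. If $Q(\hat s)\ge h^{2/3}$, then $\varphi(\hat s)^2\preceq h^{-2/3}$ by the above. Otherwise \eqref{eq:lip} gives $|\varphi''|\preceq h^{-4/3}|\varphi(\hat s)|$ for $|s-\hat s|\le h^{2/3}$. Then $|\varphi|\ge|\varphi(\hat s)|/2$ on an interval of length $\succeq h^{2/3}$, and the same bound follows. For $s\ge0$ we have $Q\le-h^2q^2$, so $|\varphi(s)|\le|\varphi(0)|e^{-qs}$ by comparison.

(iii) Suppose that $\kappa_1<\kappa_2$ in $[\frac12,2]$ are reciprocals of eigenvalues in $H_j$. We must show that $\kappa_2-\kappa_1\succeq h$. For $\kappa=\kappa_1$ we have $Q(s_0)=r^2$ with some $r\in(0,1)$. In particular $\kappa_1W(s_0)\ge\delta^2$, and \eqref{eq:Wslope} gives $Q(s_0)-Q(s)\succeq\min\{1,|s-s_0|^2\}$. By the uncertainty principle, the corresponding eigenfunction satisfies
$$
r^2\int\varphi^2=\int\bigl(h^2\varphi'^2+(Q(s_0)-Q)\varphi^2\bigr)\succeq h\int\varphi^2 .
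$$
We may therefore assume that $\kappa_2-\kappa_1\le r^2$. Then $r^2\le Q(s_0)\le2r^2$ for all $\kappa\in[\kappa_1,\kappa_2]$.

For these $\kappa$, let $\varphi_\pm$ be nontrivial solutions of \eqref{eq:ode} with finite norm on $I_\pm$, depending smoothly on $\kappa$. We claim that
\begin{equation}\label{eq:period}
\int_{I_\pm}W\varphi_\pm^2\,ds\le\frac{6}{r}\,\cE_\pm(s_0).
\end{equation}
Where $|s-s_0|\le r$ and $Q\ge r^2/2$, we have $\varphi_\pm^2\le2\cE_\pm(s_0)/r^2$. This set contributes at most $2\cE_\pm(s_0)/r$. At almost every other point $s<0$ we have $|W'|\ge rW/2$. For $|s-s_0|>r$ this follows from \eqref{eq:Wslope}. For $|s-s_0|\le r$ and $Q(s)<r^2/2$, it follows from $\log(W(s_0)/W(s))\ge r^2/2$ and the concavity of $\log W$. So $W\le4|Q'|/r$ at these points, and \eqref{eq:sonin} gives \eqref{eq:period}.

Let $\alpha_\pm(\kappa)$ be a continuous argument of $h\varphi_\pm'(s_0)+ir\varphi_\pm(s_0)$. From the identity $h^2(\varphi'\partial_\kappa\varphi-\varphi\,\partial_\kappa\varphi')'=W\varphi^2$ and \eqref{eq:period} we obtain
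$$
\mp\frac{d\alpha_\pm}{d\kappa}=\frac{r\int_{I_\pm}W\varphi_\pm^2\,ds}{h\bigl(h^2\varphi_\pm'(s_0)^2+r^2\varphi_\pm(s_0)^2\bigr)}\in\Bigl(0,\frac{12}{h}\Bigr].
$$
Since $\alpha_--\alpha_+\in\pi\Z$ at both $\kappa_1$ and $\kappa_2$, it follows that $\kappa_2-\kappa_1\ge\pi h/24$.
\end{proof}

The next lemma expresses that the exterior of the unit disc is classically forbidden.

\begin{lemma}\label{lem:ext}
Let $0\le\kappa\le2$, $m\ge\delta^4$ and $T=1-\kappa K_y+(m-1)P$. Then
\begin{equation}\label{eq:ext}
p(z)^{1/2}\preceq\|Tz\|+h\|z\|\qquad\text{for }z\in H .
\end{equation}
If $Tz=0$, then $p(z)+\int_{|x|>1}z^2\,dx\preceq h^4\|z\|^2$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be radial with $|\nabla\chi|\preceq1$, equal to $1$ for $s\ge0$ and to $0$ for $s\le-\delta^4/16$. On its support, $\kappa W\le\delta^2/2$. By \eqref{eq:hardy},
$$
\|\chi z\|^2\preceq\langle T\chi z,\chi z\rangle=\langle Tz,\chi^2z\rangle+h^2|z\nabla\chi|_2^2 .
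$$
As $\|\chi^2z\|\preceq\|\chi z\|$, we get $\|\chi z\|\preceq\|Tz\|+h|z\nabla\chi|_2$, which implies \eqref{eq:ext}. If $Tz=0$, take two such functions with $\chi_1=1$ on the support of $\chi_2$. Then $\|\chi_2z\|\preceq h\|\chi_1z\|\preceq h^2\|z\|$.
\end{proof}

\subsection{Field energy versus the number of bound states}

On $\cC_1$ and on $\cC$, respectively, we consider the functionals
$$
\cF_h(y):=\frac14\|y\|_Y^2-8h\delta\sum_{j\ge1}\omega(L_j)N_j(y),\qquad
\cF(y):=\frac14\|y\|_Y^2-\int\Gamma(W_y)\,ds,
$$
where
$$
\Gamma(W):=\frac4\pi\int_0^\infty\omega(L)(W-L^2)_+^{1/2}\,dL,\qquad
\Gamma'(W)=\frac2\pi\int_0^{\pi/2}\omega(\sqrt W\sin\alpha)\,d\alpha .
$$
Since $\Gamma$ is concave, $\cF$ is uniformly convex. It has a unique minimizer $y_*\in\cC$, and $\cF(y)\ge\cF(y_*)+\frac14\|y-y_*\|_Y^2$. Its gradient at $y$ is $\frac12(y-\tilde y)$, where
$$
\tilde y(s)=2\int_{-\infty}^se^{2s'}\Gamma'(W_y(s'))\,ds' .
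$$
As $\tilde y\in\cC$, a function $y\in\cC$ is the minimizer if and only if $y=\tilde y$. By Newton's theorem, this equation is \eqref{eq:vlasov} for the density with $y(s)=\int_{|x|<e^s}\rho_\omega$, whose potential in the disc is $\psi=-U_y$. This proves the existence and uniqueness of $\rho_\omega$. We also see that $0<y_*\le e^{2s}$, so $0<\|y_*\|_Y\le\frac12$. The identity $\int\Gamma'(W_{y_*})W_{y_*}'\,ds=0$ reads $\int(2U_{y_*}-y_*)\,dy_*=0$, that is,
\begin{equation}\label{eq:virial}
m_*^2=4\|y_*\|_Y^2,\qquad\text{where }m_*:=y_*(0)=\int\rho_\omega\,dx .
\end{equation}

The integrand in the definition of $\Gamma$ is nonincreasing in $L$. Its Riemann sum with nodes $L_j$ therefore differs from the integral by at most $2\delta\sqrt W$. Together with Lemma \ref{lem:weyl}, this gives $|\cF_h-\cF|\le C\delta$ on $\cC_1$. Consequently,
\begin{equation}\label{eq:near}
\cF_h(y)\le\inf_{\cC_1}\cF_h+h\qquad\Longrightarrow\qquad\|y-y_*\|_Y^2\le C\delta .
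\end{equation}
The eigenvalues $\nu_{j,n}$ are weakly continuous on $\cC_1$, so $\cF_h$ is weakly lower semicontinuous. We fix a minimizer $y^h\in\cC_1$ and define
$$
n_j:=N_j(y^h),\qquad J:=\max\{j:n_j\ge1\},\qquad F:=\tfrac14\|y^h\|_Y^2 .
$$
By \eqref{eq:virial}, \eqref{eq:near} and Lemma \ref{lem:weyl}, there is $c=c(\omega)>0$ such that
\begin{equation}\label{eq:J}
c/\delta\le J\le1/\delta,\qquad\text{and}\qquad F\to m_*^2/16\le1/16\quad\text{as }h\to0 .
\end{equation}
We put
$$
\lambda_j(y):=1-\nu_{j,n_j}(y)\quad(1\le j\le J),\qquad \mu(y):=1-\nu_{J+1,1}(y).
$$
We call $y\in\cC$ \emph{admissible} if $\lambda_j(y)\le0$ for all $j\le J$. The minimality of $y^h$ implies that
\begin{equation}\label{eq:adm}
\begin{aligned}
\tfrac14\|y\|_Y^2&\ge F&&\text{if $y\in\cC$ is admissible},\\
\tfrac14\|y\|_Y^2&\ge F+8\omega(1)h\delta&&\text{if $y\in\cC_1$ is admissible and $\mu(y)\le0$}.
\end{aligned}
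\end{equation}

\subsection{Concentration of mass at the turning points}

The following proposition is the key to the construction. If the measure $dy$ had little mass near a turning point, it would be cheap to create new bound states there.

\begin{proposition}\label{prop:peak}
Let $y\in\cC_1$ satisfy $\cF_h(y)\le\cF_h(y^h)+h$ and $N_j(y)\ge1$. Let $s_j$ be the largest solution of $W_y(s)=L_j^2$, and let $\zeta_j(s)=\min\{1,(2-|s-s_j|/w)_+\}$. Then
$$
\int\zeta_j\,dy=-(y,\zeta_j')\ge w^{4/5}.
$$
\end{proposition}

\begin{proof}
We have $-\frac12\le s_0\le s_j\le-\delta^4$ by \eqref{eq:Wbasic}. So $\zeta_j$ is supported in $(-1,0)$, and
\begin{equation}\label{eq:onsupp}
y\preceq1\quad\text{and}\quad|W_y-L_j^2|\preceq w\qquad\text{on }\operatorname{supp}\zeta_j .
\end{equation}
Suppose that $\int\zeta_j\,dy<w^{4/5}$. We first show that
\begin{equation}\label{eq:flat}
W_y-L_j^2\ge-2w^{9/5}\qquad\text{on }I:=[s_j-w,s_j].
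\end{equation}
This is clear for $s\ge s_0$. For $s\in I$ with $s<s_0$, we use $2U_y(s_0)\le y(s_0+)$ to get
$$
e^{-2s}W_y'(s)\le2\bigl(U_y(s)-U_y(s_0)\bigr)+y(s_0+)-y(s)\le O_\delta(w)+w^{4/5}\le2w^{4/5}.
$$
Integration up to $s_0$ gives \eqref{eq:flat}.

Let $\eta=w^{7/4}$, and let $\hat y$ be the projection of $y-\eta\zeta_j'$ onto the cone $\cC$. Since $\|\zeta_j'\|_Y^2=2/w$,
$$
\|\hat y\|_Y^2\le\|y-\eta\zeta_j'\|_Y^2\le\|y\|_Y^2+2\eta w^{4/5}+2\eta^2/w\le\|y\|_Y^2+4w^{5/2}.
$$
In particular $\hat y\in\cC_1$, by \eqref{eq:near}. As $1_{(s,0)}\in\cC$, the projection satisfies $(y-\eta\zeta_j'-\hat y,1_{(s,0)})\le0$. This means that $U_{\hat y}\ge U_y+\eta\zeta_j$. Hence $W_{\hat y}\ge W_y$ everywhere, and $W_{\hat y}\ge W_y+\eta/8$ on $I$. By \eqref{eq:onsupp}, \eqref{eq:flat} and $w^{9/5}=o(\eta)$,
$$
\int_I\Bigl((W_{\hat y}-L_j^2)_+^{1/2}-(W_y-L_j^2)_+^{1/2}\Bigr)ds\succeq w\cdot\frac{\eta}{\sqrt w}=w^{9/4}.
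$$
Applying Lemma \ref{lem:weyl} in all sectors, we find an absolute constant $K$ with
$$
\cF_h(\hat y)\le\cF_h(y)+w^{5/2}-\delta^Kw^{9/4}+O_\delta(h^{1/4}).
$$
Since $h^{1/4}=w^{10}$, the right-hand side is smaller than $\cF_h(y^h)$. This is impossible.
\end{proof}

\section{Exponentially many solutions of the logarithmic Choquard equation}\label{sec:solutions}

We keep the notation of the previous sections. The results of the introduction follow from the next theorem.

\begin{theorem}\label{thm:main}
For every small $h$ and every $\sigma\in\{-1,1\}^J$, the functional $\Phi_h$ has a critical point $v_\sigma\in H\setminus\{0\}$ such that the following holds.
\begin{itemize}
\item[(i)] If $\sigma'\ne\pm\sigma$, then $v_\sigma$ and $v_{\sigma'}$ are geometrically distinct.
\item[(ii)] We have $\Phi_h(v_\sigma)=F+O_\delta(\eps)$.
\item[(iii)] As $h\to0$, we have $\int fv_\sigma^2\,dx\to\int f\rho_\omega\,dx$ for every bounded continuous $f$, uniformly in $\sigma$.
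\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:count}--\ref{thm:negative}]
Let $\mathcal S_h=\{v_\sigma/h:\sigma_1=1\}$. By \eqref{eq:J}, this set has $2^{J-1}\ge\exp(h^{-5\gamma})$ elements, and Theorem \ref{thm:limit} follows.

For Theorem \ref{thm:count} we take $\omega\equiv1$ and $h=(12E)^{-1/4}$. The energies are then $(\frac34+o(1))E$, and they differ by $O_\delta(h^{-17/6})=o(E^{3/4})$. Every nonzero element of $H$ is nonradial and changes sign.

For Theorem \ref{thm:negative} we use the set $\mathcal S_h$ belonging to the zero potential and $\omega\equiv1$. Each $u\in\mathcal S_h$ satisfies $m:=|u|_2^2=(1+o(1))h^{-2}$ and $|\nabla u|_2^2=(\frac14+o(1))h^{-4}$. The function $u_r(x)=r^2u(rx)$ solves \eqref{eq:main} with the constant potential $r^2m\log r$. Let $r$ be the smaller root of $r^2m\log r=a$. Then $r^2m=(1+o(1))|a|/|\log h|$, and the energy of $u_r$ for the potential $a$ is
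$$
\Phi(u_r)=\frac14\bigl(r^4|\nabla u|_2^2+ar^2m\bigr)=-\frac{(1+o(1))\,a^2}{4|\log h|}.
$$
For $h=\exp(-a^2/(5\eta))$ this is at most $-\eta$, and $h^{-5\gamma}=\exp(\gamma a^2/\eta)$. Suppose that two of these solutions, $u_r$ and $\tilde u_{\tilde r}$, are not geometrically distinct. Then $u_{r/\tilde r}$ solves the equation with zero potential. Hence $r=\tilde r$, and so $u=\tilde u$.
\end{proof}

We now fix $\sigma$ and turn to the proof of Theorem \ref{thm:main}. All estimates are uniform in $\sigma$.

\subsection{Reduction to the field and the amplitudes}

For $y\in\cC_1\setminus\{0\}$ and $j\le J$, let $\phi_j=\phi_j(y)\in H_j$ be the eigenfunction for $\nu_{j,n_j}(y)$ with $\|\phi_j\|=1$ and $\varphi_j(0)>0$. This normalization is possible because $Q<0$ on $[0,\infty)$. For $t\in\R^J$, with $t_j\ge0$ in the second formula, we put
$$
M^t=M^t(y):=\sum_jt_jM_{\phi_j},\qquad \phi:=\sum_j\sigma_j\sqrt{t_j}\,\phi_j .
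$$
The orthogonality of the angular factors gives $M_\phi=M^t$. Also $\nabla\lambda_j(y)=-M_{\phi_j}$. With $g:=h^{11/10}$ we define
\begin{align*}
\Omega&:=\{y\in\cC_1:|\lambda_j(y)|<3g\text{ for all }j\le J,\ \mu(y)>h\delta^2/2\},\\
D&:=\Bigl\{t\in\R^J:t_j>w/2\text{ for all }j,\ \delta/2<\sum_jt_j<2\Bigr\}.
\end{align*}
Let $\Pi$ be the orthogonal projection of $H$ onto $Z=\{\phi_1,\dots,\phi_J\}^\perp$.

\begin{proposition}\label{prop:reduction}
For $(y,t)\in\Omega\times D$ there is $z\in Z$ with $\|z\|\preceq h^{1/6}$ such that $v(y,t):=\phi+z$ satisfies $\Pi\nabla_v\cL(y,v)=0$. Locally, $v$ is the restriction of a smooth function of $(W_y,t)\in L^\infty\times\R^J$. Moreover,
$$
\cL(y,v(y,t))=\frac{\|y\|_Y^2}{4(1-\eps)}+\frac12\sum_jt_j\lambda_j(y)-\frac\eps4\|M^t\|_Y^2+R(y,t),
$$
where $R$ depends on $y$ only through $W_y$, and
\begin{equation}\label{eq:R}
|\partial_t^nR|\preceq w^{-n}h^{4/3}\quad(n=0,1,2),\qquad\|\nabla_yR\|_Y\preceq h^{1/6}.
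\end{equation}
\end{proposition}

\begin{proof}
We use the norm $\|z\|_\sharp:=\|z\|+h^{-1}p(z)^{1/2}$.

\emph{Step 1: the linear part.} By \eqref{eq:hardy} and the Cauchy-Schwarz inequality, $1-\lambda_j=\iint W_y\phi_j^2\le\delta^{-1}|\phi_j|_2$. So $m:=|\phi|_2^2=\sum_jt_j|\phi_j|_2^2$ satisfies $\delta^4\le m\preceq1$. We claim that $T:=1-K_y+(m-1)P$ satisfies
\begin{equation}\label{eq:inverse}
\|z\|_\sharp\preceq h^{-1}\|\Pi Tz\|\qquad\text{for }z\in Z .
\end{equation}
By Lemma \ref{lem:ode}(iii) and the definition of $\Omega$, the selfadjoint operator $G_0=((1-K_y)|_Z)^{-1}\Pi$ has norm $\preceq h^{-1}$. Now \eqref{eq:ext}, applied to $1-K_y$, gives $\|G_0P^{1/2}\|=\|P^{1/2}G_0\|\preceq1$. Lemma \ref{lem:ext} also gives $p(\phi_j)^{1/2}\preceq h^2$, so $\|(1-\Pi)P\|\preceq h^2$. For $z\in Z$ and $f=\Pi Tz$ we have
$$
Tz=f+(m-1)(1-\Pi)Pz,\qquad z=G_0f-(m-1)G_0Pz .
$$
The first identity and \eqref{eq:ext} yield $p(z)^{1/2}\preceq\|f\|+h\|z\|$. The second yields $\|z\|\preceq h^{-1}\|f\|+p(z)^{1/2}$. Together these prove \eqref{eq:inverse}. Being selfadjoint on $Z$, the operator $\Pi T$ is thus invertible there.

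\emph{Step 2: the nonlinear part.} By Lemmas \ref{lem:split}, \ref{lem:ode}(ii) and \ref{lem:ext},
$$
\|\phi\|_\sharp\preceq1,\qquad p(\phi)^{1/2}\preceq h^2,\qquad|\tau_{\phi z}|_2\preceq h^2\|z\|,\qquad[\phi z]\preceq h^{2/3}\|z\| .
$$
In particular, $[\phi^2][zz']\preceq\eps\|z\|\|z'\|$. Inserting these bounds into \eqref{eq:S}, we obtain
\begin{equation}\label{eq:Sphi}
S(\phi)=-\frac\eps4\|M^t\|_Y^2+O_\delta(h^{4/3}),\qquad\nabla S(\phi)=O_\delta(\eps),\qquad\nabla^2S(\phi)=(m-1)P+O_\delta(\eps).
\end{equation}
By \eqref{eq:bilinear}, the symmetric $4$-linear form of the quartic part of $S$ is bounded by
$$
O_\delta(h)\,\|v_1\|_\sharp\|v_2\|_\sharp\|v_3\|_\sharp\|v_4\|.
$$
Indeed, the terms with $M_v$ and $[\,\cdot\,]$ have norm $\preceq h$, and each of the other terms contains a factor $p(v_i)^{1/2}\le h\|v_i\|_\sharp$ with $i\le3$. Therefore
\begin{equation}\label{eq:B}
\nabla S(\phi+z)=\nabla S(\phi)+(m-1)Pz+B(z),\qquad\|B(z)-B(z')\|\preceq wh\|z-z'\|_\sharp
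\end{equation}
on the ball $\|z\|_\sharp\le h^{1/7}$, with $B(0)=0$. Here we used $h^{1/6}\le h^{1/7}\le w$. The equation to be solved is
$$
z=-(\Pi T|_Z)^{-1}\Pi\bigl(\nabla S(\phi)+B(z)\bigr).
$$
By \eqref{eq:inverse}, the right-hand side is a contraction of this ball. Its fixed point satisfies $\|z\|_\sharp\preceq\eps/h=h^{1/6}$. The eigenvalues $\nu_{j,n_j}$ are simple within their sectors, so the smoothness follows from the implicit function theorem.

\emph{Step 3: the remainder.} By \eqref{eq:Sphi} and \eqref{eq:B}, $\|\nabla S\|\preceq\eps$ on the segment from $\phi$ to $v$. Hence also $\|(1-K_y)z\|=\|\Pi\nabla S(v)\|\preceq\eps$, and
$$
R=\frac12\langle(1-K_y)z,z\rangle+S(v)+\frac\eps4\|M^t\|_Y^2=O_\delta(\eps h^{1/6})+O_\delta(h^{4/3})=O_\delta(h^{4/3}).
$$
Now replace $t$ by $t'\in\mathbb C^J$ with $|t_j'-t_j|\le w/4$. We extend all multilinear forms to the complexification of $H$ and keep the operator $T$ belonging to $t$. This adds to $B$ the term $\sum_j(t_j'-t_j)|\phi_j|_2^2\,Pz$, which also obeys the bound in \eqref{eq:B}. So $R$ extends holomorphically to this polydisc with the same bound. Cauchy's estimates give the first part of \eqref{eq:R}.

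Finally, $\nabla_v\cL(y,v)=\sum_j\beta_j\phi_j$ with $|\beta_j|\preceq g+\eps\preceq h$. By Lemma \ref{lem:ode}(iii), $\|\partial_y\phi_j\|\preceq h^{-1}$. Since $\langle\phi_j,v\rangle=\sigma_j\sqrt{t_j}$, and $\partial_y\phi_j$ is orthogonal to every $\phi_i$, we get from \eqref{eq:L} that
\begin{equation}\label{eq:derivatives}
\begin{aligned}
\partial_{t_j}\bigl(\cL(y,v(y,t))\bigr)&=\frac{\sigma_j\beta_j}{2\sqrt{t_j}},\\
\nabla_y\bigl(\cL(y,v(y,t))\bigr)&=\frac{y}{2(1-\eps)}-\frac12M_v-\sum_j\beta_j\langle\partial_y\phi_j,z\rangle .
\end{aligned}
\end{equation}
The last sum, the difference $M_v-M^t$ and the gradient $\eps\nabla_y\|M^t\|_Y^2$ are all $O_\delta(h^{1/6})$. Since $\nabla_y\sum_jt_j\lambda_j=-M^t$, the second part of \eqref{eq:R} follows.
\end{proof}

\subsection{A minimax problem for the reduced functional}

Let $\vartheta:\R\to[0,1]$ be smooth with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. We introduce the cutoff functions
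$$
\chi(y):=\vartheta\Bigl(\frac{\mu(y)}{h\delta^2}\Bigr)\prod_{j\le J}\Bigl(1-\vartheta\Bigl(\frac{|\lambda_j(y)|}{g}\Bigr)\Bigr),\qquad
\tilde\chi(t):=\vartheta\Bigl(\frac1\delta\sum_jt_j\Bigr)\prod_{j\le J}\vartheta\Bigl(\frac{t_j}{w}\Bigr).
$$
For $y\in\cC_1$ and $t$ in the simplex $\Sigma=\{t\in\R^J:t_j\ge0,\ \sum_jt_j\le1\}$, we set
$$
\ell(y,t):=\frac{\|y\|_Y^2}{4(1-\eps)}+\frac12\sum_jt_j\lambda_j(y)+\chi(y)\Bigl(-\frac\eps4\|M^t\|_Y^2+\tilde\chi(t)R(y,t)\Bigr).
$$
Products are understood to vanish where a cutoff function does. The last term is $O_\delta(\eps)$. Since $\|\nabla\chi\|_Y\preceq1/g$ and $\eps/g=h^{1/15}$, we have
\begin{equation}\label{eq:gradl}
\nabla_y\ell(y,t)=\tfrac12(y-M^t)+O_\delta(h^{1/15})\qquad\text{for }y\ne0 .
\end{equation}
Each function $\ell(\cdot,t)$ is weakly lower semicontinuous on $\cC_1$, and hence so is
$$
G(y):=\max_{t\in\Sigma}\ell(y,t).
$$
From now on, $y$ denotes a minimizer of $G$ on $\cC_1$, and $\cT\subset\Sigma$ is the compact set of maximizers of $\ell(y,\cdot)$. We write $\lambda_j=\lambda_j(y)$ and $\lambda=\max\{0,\lambda_1,\dots,\lambda_J\}$.

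\begin{lemma}\label{lem:minimizer}
We have $\lambda\preceq\eps$, $G(y)=F+O_\delta(\eps)$ and $\mu(y)>3h\delta^2$. The function $y_1:=y/(1-\lambda)$ belongs to $\cC_1$, is admissible, and satisfies $\cF_h(y_1)\le\cF_h(y^h)+h$. In particular, $y\to y_*$ in $Y$ as $h\to0$. Moreover, the convex hull of $\cT$ contains a point $\bar t$ with
\begin{equation}\label{eq:EL}
\|y-M^{\bar t}\|_Y\preceq h^{1/15},\qquad\sum_j\bar t_j|\lambda_j|\preceq\eps .
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda<1$, then $y_1$ is admissible by homogeneity. So \eqref{eq:adm} and $F\le\frac18$ give $\frac14\|y\|_Y^2\ge(1-\lambda)^2F\ge F-\lambda/4$. This also holds trivially if $\lambda=1$. On the other hand,
$$
\tfrac14\|y\|_Y^2+\tfrac12\lambda+O_\delta(\eps)=G(y)\le G(y^h)=F+O_\delta(\eps).
$$
Hence $\lambda\preceq\eps$, and each of $G(y)$, $\frac14\|y\|_Y^2$ and $\frac14\|y_1\|_Y^2$ equals $F+O_\delta(\eps)$. The assertions on $y_1$ follow, and the convergence follows from \eqref{eq:near}. If $\mu(y)\le3h\delta^2$, then $y/(1-3h\delta^2)$ would violate the second inequality in \eqref{eq:adm}.

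Since $0<\|y\|_Y<1$, we have
\begin{equation}\label{eq:danskin}
\max_{t\in\cT}\,(\nabla_y\ell(y,t),\tilde y-y)\ge0\qquad\text{for every }\tilde y\in\cC .
\end{equation}
Otherwise, by the compactness of $\Sigma$, a small step from $y$ towards $\tilde y$ would decrease $G$. Let $\tilde y=M^{\bar t}$ be the point nearest to $y$ in the compact convex set $\{M^t:t\in\operatorname{conv}\cT\}\subset\cC$. Then $(y-M^t,\tilde y-y)\le-\|\tilde y-y\|_Y^2$ for all $t\in\cT$. So \eqref{eq:gradl} and \eqref{eq:danskin} give the first bound in \eqref{eq:EL}. Every $t\in\cT$ satisfies $\sum_jt_j\lambda_j\ge-O_\delta(\eps)$, by comparison with $t=0$. Since $\lambda\preceq\eps$, this gives the second bound.
\end{proof}

We can now show that all $J$ components are present.

\begin{lemma}\label{lem:active}
We have $\bar t_j\ge3w$ and $|\lambda_j|\le g/2$ for all $j\le J$. The function $\ell(y,\cdot)$ is strictly concave on $\Sigma$, so that $\cT=\{\bar t\}$.
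\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:peak} to $y_1$, and put
$$
A_{ji}:=-(\zeta_j',M_{\phi_i})=\int\zeta_j\,e^{2s}\varphi_i^2\,ds\in[0,\delta^{-2}],\qquad1\le i,j\le J .
$$
By \eqref{eq:EL} and $\|y-y_1\|_Y\preceq\eps$,
\begin{equation}\label{eq:rows}
\sum_i\bar t_iA_{ji}\ge w^{4/5}-O_\delta(w^{-1/2}h^{1/15})\ge w^{4/5}-w .
\end{equation}
Let $i\ne j$, so that $|L_i^2-L_j^2|\ge8\delta^2$. By \eqref{eq:onsupp}, the supports of $\zeta_i$ and $\zeta_j$ are disjoint. If $|\lambda_i|\le w$, the coefficient $Q$ in the equation of $\varphi_i$ equals $L_j^2-L_i^2+O_\delta(w)$ on $\operatorname{supp}\zeta_j$. Lemma \ref{lem:ode}(i) then gives
\begin{equation}\label{eq:offdiag}
A_{ji}\preceq w .
\end{equation}
If $|\lambda_i|>w$, then $\bar t_i\preceq\eps/w\le w$ by \eqref{eq:EL}. In both cases $\bar t_iA_{ji}\preceq w$. Thus \eqref{eq:rows} yields $\bar t_jA_{jj}\ge\frac12w^{4/5}$, and so
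$$
\bar t_j\succeq w^{4/5},\qquad A_{jj}\ge\tfrac12w^{4/5},\qquad|\lambda_j|\preceq\eps w^{-4/5}=h^{7/6-1/50}.
$$
This proves the first assertion. In particular, $\chi(y)=1$, and \eqref{eq:offdiag} holds for all $i\ne j$.

Since $J\le1/\delta$, the off-diagonal part of the matrix $A$ has norm $\preceq w$. Hence $|A\xi|\ge\frac14w^{4/5}|\xi|$ for $\xi\in\R^J$. The functions $\zeta_j'$ are orthogonal in $Y$, so Bessel's inequality gives
$$
\|M^\xi\|_Y^2\ge\frac w2\,|A\xi|^2\ge\frac1{32}\,w^{13/5}|\xi|^2 .
$$
By \eqref{eq:R}, the Hessian of $\tilde\chi R$ in $t$ is $O_\delta(w^{-2}h^{4/3})=O_\delta(\eps w^{14/3})$. It is therefore dominated by the Hessian of $-\frac\eps4\|M^t\|_Y^2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

By \eqref{eq:EL},
$$
\sum_j\bar t_j=(y,M^{\bar t})+\sum_j\bar t_j\lambda_j\to\|y_*\|_Y^2\in(0,\tfrac14].
$$
Together with Lemmas \ref{lem:minimizer} and \ref{lem:active}, this shows that $\bar t$ is an interior point of $\Sigma$ and that both cutoff functions equal $1$ near $(y,\bar t)$. There, $\ell$ coincides with the reduced functional of Proposition \ref{prop:reduction}.

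Put $v=v_\sigma:=v(y,\bar t)$. From $\partial_t\ell(y,\bar t)=0$ and \eqref{eq:derivatives} we get $\beta_j=0$ for all $j$. Hence
$$
\nabla_v\cL(y,v)=0,\qquad\nabla_y\ell(y,\bar t)=\frac{y-(1-\eps)M_v}{2(1-\eps)} .
$$
Since $\cT=\{\bar t\}$, inequality \eqref{eq:danskin} with $\tilde y=(1-\eps)M_v\in\cC$ gives $y=(1-\eps)M_v$. So $v$ is a critical point of $\Phi_h$, and $\Phi_h(v)=G(y)$. Lemma \ref{lem:minimizer} now gives (ii).

To prove (i), we observe that $\sigma$ can be read off from $v$, because
\begin{equation}\label{eq:label}
\bigl\langle v,\phi_j\bigl((1-\eps)M_v\bigr)\bigr\rangle=\sigma_j\sqrt{\bar t_j}\ne0\qquad\text{for }1\le j\le J .
\end{equation}
Suppose that $\pm v_{\sigma'}$ is the composition of $v_\sigma$ with a euclidean motion. Both $v_\sigma^2$ and $v_{\sigma'}^2$ are even, and a nonzero integrable function has at most one center of symmetry. So the motion fixes the origin. As $v_\sigma(\bar x)=-v_\sigma(x)$, we may assume that it is a rotation by some angle $\alpha$. The component of $v_\sigma$ in $H_1$ is nonzero, so $\sin q(\theta+\alpha)$ must be a multiple of $\sin q\theta$. Thus $q\alpha\in\pi\Z$ and $v_{\sigma'}=\pm v_\sigma$. By \eqref{eq:label}, $\sigma'=\pm\sigma$.

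It remains to prove (iii). The nondecreasing functions $y$, $M^{\bar t}$ and $M_v$ converge in $Y$ to the continuous function $y_*$. They therefore converge uniformly on $(-\infty,s]$ for every $s<0$. We have to exclude additional mass at the unit circle. For each $\varphi_j$, \eqref{eq:sonin} gives $\int_\R Q'\varphi_j^2\,ds=0$. Since $Q'\le0$ on $(0,\infty)$, it follows that $\int_{-\infty}^0(2U_y-y)\,dM_{\phi_j}\ge0$. Hence, for $s<0$,
$$
\int_{-\infty}^sy\,dM^{\bar t}+y(s)\bigl(M^{\bar t}(0)-M^{\bar t}(s)\bigr)\le\int_{-\infty}^0y\,dM^{\bar t}\le2(y,M^{\bar t}).
$$
By \eqref{eq:virial}, the right-hand side tends to $m_*^2/2$, while the first integral tends to $y_*(s)^2/2$. Letting $h\to0$ and then $s\to0$, we obtain $\limsup M^{\bar t}(0)\le m_*$. Moreover, $\int_{|x|>1}\phi^2\,dx\to0$ by Lemma \ref{lem:ext}, and $|v-\phi|_2\to0$. Thus $|v|_2^2\to m_*$, and the radial averages of $v^2$ converge to $\rho_\omega$ against bounded continuous functions. Since $v^2$ is invariant under the rotation by $\pi/q$ and $q\to\infty$, the same holds for $v^2$ itself. \qed

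\end{document}
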